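\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PP}{\ensuremath{\mathsf{P}}}
\newcommand{\icf}{icfclrrs}
\newcommand{\gset}{\mathcal S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[The isomorphism problem for plain groups is in NP]
{A short proof that the isomorphism problem\\ for plain groups is in $\mathsf{NP}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

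\begin{abstract}
Dietrich, Elder, Piggott, Qiao and Wei{\ss} (STACS 2022) placed the isomorphism
problem for plain groups in $\Sigma_3^{\PP}$, when the groups are given by
inverse-closed finite convergent length-reducing rewriting systems. We give a
short elementary proof of the stronger statement that the problem is in \NP.
The main observation is that every finite subgroup is conjugate into $XX^{-1}$,
where $X$ consists of the letters and the proper prefixes of left-hand sides of
rules. Finite subgroups therefore have at most quadratic order, and the
multiplication tables of the finite free factors can be found in polynomial time
by exhaustive search.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Dehn's isomorphism problem is undecidable for finite presentations in general.
It is decidable for virtually free groups, by work of Krsti\'c \cite{Krstic},
and for hyperbolic groups, by work of Dahmani and Guirardel \cite{DG}. Bounds on
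its complexity depend on how the groups are described. For virtually free
groups, S\'enizergues \cite{Sen} obtained a primitive recursive bound when the
input is a context-free grammar or a virtually free presentation.
S\'enizergues and Wei{\ss} \cite{SW} lowered this to doubly exponential space
and to \PSPACE, respectively.

This article concerns the \emph{plain} groups, those of the form
$A_1\ast\dots\ast A_p\ast F_k$ with each $A_i$ finite and $F_k$ free of finite
rank $k$. Each of them can be presented by an inverse-closed finite convergent
length-reducing rewriting system, or \emph{\icf} for short. For plain groups
given in this way, Elder and Piggott \cite{EP2021} solved the isomorphism
problem in \PSPACE. Dietrich, Elder, Piggott, Qiao and Wei{\ss} \cite{DEPQW}
then placed it in $\Sigma_3^{\PP}$, the third level of the polynomial hierarchy.
We know of no later improvement or other proof. We give a simpler proof of
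their theorem, which also brings the problem down to the first level.

\begin{theorem}[Isomorphism of plain groups]\label{thm:main}
Deciding whether two plain groups, each given by an \icf, are isomorphic is in
\NP, and hence in $\Sigma_3^{\PP}$.
\end{theorem}

As in \cite{DEPQW}, the input is promised to be of the stated form.
Nondeterminism is needed only to compare finite groups given by multiplication
tables, because of the following result.

\begin{theorem}[Computing the free factors]\label{thm:factors}
Given an \icf\ presenting a plain group $G$, one can compute in deterministic
polynomial time an integer $k$ and the multiplication tables of non-trivial
finite groups $A_1,\dots,A_p$ such that $G\cong A_1\ast\dots\ast A_p\ast F_k$.
\end{theorem}

The proof in \cite{DEPQW} starts from results of \cite{EP2021} that confine
finite subgroups (up to conjugacy) and conjugating elements to balls of linear
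radius. Such a ball can be exponentially large. Subgroups are therefore handled
through straight-line programs, the reachability lemma of Babai and Szemer\'edi
\cite{BS} and the finite-order test of Narendran and Otto, and the balls are
searched with alternating quantifiers. We replace the balls by explicit sets of
polynomial size, after which none of this is needed. We use no result of
\cite{DEPQW} or \cite{EP2021}. The only outside ingredients are uniqueness of
normal forms, two textbook facts on free products, and Gaussian elimination.

Here is the idea. Sort the elements of the group by the first letter of their
normal form. A path in the Cayley graph can pass from one class to another only
through the small set $X$ of letters and proper prefixes of left-hand sides. So
the translate $vX$ separates the graph much as a vertex $v$ separates a tree. In
a tree, any two medians of a finite subtree are equal or adjacent. Here, any two
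medians $v,w$ of a finite connected set satisfy $vX\cap wX\neq\emptyset$. If the
set is invariant under a finite subgroup $A$, then $A$ permutes its medians, and
so $v^{-1}Av\subseteq XX^{-1}$.

Several ingredients have precedents. Comparing free ranks and conjugacy classes
of maximal finite subgroups is the strategy of \cite{DEPQW,EP2021}.
Lemma~\ref{lem:sep} is a variant of the ``broomlike'' property of Elder and
Piggott \cite{EP2020} (see also \cite[Lemma~3.1]{EGPST}), in which we record the
vertices involved and not just their distances. The median argument for trees
goes back to Jordan's centroid \cite{Jordan}. Finite separators in Cayley graphs
of virtually free groups appear in the work of Muller and Schupp \cite{MS}, and
S\'enizergues \cite{Sen} used the geometry of these graphs to bound the orders of
finite subgroups, exponentially in a triangulation constant. Finally,
controlling a conjugating element by making a geodesic overlap its translate, as
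we do in Proposition~\ref{prop:conj}, is an idea used in \cite{EP2021}.

\subsection*{Outline}
Section~\ref{sec:prelim} recalls standard facts. Section~\ref{sec:branches}
proves the separation property of $X$, and Section~\ref{sec:finite} applies it
to finite subgroups and the elements that conjugate them.
Theorems~\ref{thm:main} and~\ref{thm:factors} are proved in
Section~\ref{sec:main}.

\subsection*{Notation}
The length of a word $u$ is $|u|$, the empty word is $\lambda$, and the identity
of a group is $e$. For subsets $C,D$ of a group, $CD=\{cd\mid c\in C,\ d\in D\}$
and $C^{-1}=\{c^{-1}\mid c\in C\}$. A subgroup $A$ is \emph{conjugate into} $C$
if $t^{-1}At\subseteq C$ for some element $t$.

\section{Rewriting systems and plain groups}\label{sec:prelim}

\subsection*{Rewriting systems and Cayley graphs}
A \emph{finite length-reducing rewriting system} $(\gset,T)$ consists of a
finite non-empty alphabet $\gset$ and a finite set $T$ of \emph{rules}
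$(\ell,r)\in\gset^*\times\gset^*$ with $|\ell|>|r|$. Its \emph{size} is
$n=|\gset|+\sum_{(\ell,r)\in T}|\ell r|$. Applying a rule to a word replaces a
factor $\ell$ by $r$, and a word to which no rule applies is \emph{irreducible}.
The system presents the monoid
$G=\langle\gset\mid \ell=r\text{ for }(\ell,r)\in T\rangle$. It is
\emph{convergent} exactly when each element of $G$ is spelled by a unique
irreducible word, its \emph{normal form} (see \cite{BookOtto}). It is
\emph{inverse-closed} if each letter $a$ has a letter $b$ such that $ab$ rewrites
to $\lambda$. In that case $G$ is a group and $T\neq\emptyset$.

From now on $(\gset,T)$ is an \icf\ of size $n$ presenting $G$. In the
\emph{Cayley graph}, the vertex set is $G$, and distinct vertices $g,h$ are
adjacent if a letter spells $g^{-1}h$. This graph is undirected and connected,
and $G$ acts on it by left multiplication. We write $d$ for its metric, and call
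a subset of $G$ \emph{connected} if it induces a connected subgraph.

A shortest word for an element is irreducible, so the normal form is the only
shortest word. Hence there is a unique geodesic $[g,h]$ from $g$ to $h$, labelled
by the normal form of $g^{-1}h$. We also write $[g,h]$ for its set of vertices.

\subsection*{Plain groups}
The following facts are consequences of the Kurosh subgroup theorem and the
normal form theorem for free products, respectively; see
\cite[Section~IV.1]{LS}.

\begin{lemma}\label{lem:plain}
Let $G=A_1\ast\dots\ast A_p\ast F_k$ with each $A_i$ finite and non-trivial.
\begin{enumerate}
\item Every non-trivial finite subgroup of $G$ is conjugate into some $A_i$.
\item If $t\in G$ and $A_i\cap t^{-1}A_jt\neq\{e\}$, then $i=j$ and $t\in A_i$.
\end{enumerate}
\end{lemma}

Thus each non-trivial finite subgroup lies in exactly one maximal finite
subgroup, and $A_1,\dots,A_p$ represent the conjugacy classes of non-trivial
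maximal finite subgroups without repetition. Also $k=\dim_\Q\Hom(G,\Q)$. So two
plain groups are isomorphic if and only if they have the same $k$ and, up to
reordering and isomorphism, the same $A_i$.

\subsection*{Algorithms}
A word $u$ reaches its normal form after at most $|u|$ applications of rules.
Storing elements of $G$ as normal forms, we can therefore multiply, invert and
compare them in polynomial time.

A homomorphism $G\to\Q$ is an assignment of rational numbers to the letters
under which the two sides of each rule have the same sum. These are $|T|$ linear
equations with integer coefficients of absolute value at most $n$. Hence
Gaussian elimination finds $\dim_\Q\Hom(G,\Q)$ in polynomial time \cite{Edmonds}.

\section{Branches in the Cayley graph}\label{sec:branches}

In this section and the next, $G$ need not be plain.

\begin{definition}
Let $X\subseteq G$ be the set of elements spelled by a letter or by a proper
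prefix (possibly empty) of the left-hand side of a rule.

The \emph{branches} at a vertex $v$ are the set $\{v\}$ and, for each neighbour
$v'$ of $v$, the set $\{g\in G\mid v'\in[v,g]\}$.
\end{definition}

The set $X$ contains $e$, is connected, and has at most $n$ elements. Since
geodesics are unique, the branches at $v$ partition $G$.

\begin{lemma}[Separation]\label{lem:sep}
If an edge joins two different branches at $v$, then both of its ends lie in
$vX$. In particular, a connected set disjoint from $vX$ lies in a single branch
at $v$.
\end{lemma}

\begin{proof}
After translating we may take $v=e$. Let $u,u'$ be the normal forms of the two
ends, and let $s$ be a letter such that $us$ and $u'$ spell the same element.
As the branches differ, $u$ and $u'$ do not have a common first letter.

If $|u|\neq|u'|$, we may assume by symmetry that $|u'|=|u|+1$. Then $u'=us$,
which forces $u=\lambda$ and $u'=s$. Both spell elements of $X$.

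If $|u|=|u'|$, write $u=xw$ with $x$ a letter. The word $xws$ is longer than
$u'$, so it is reducible. Its prefix $xw$ is irreducible. So is its suffix $ws$:
otherwise $xws$ could be rewritten to a word of length at most $|u'|$ that begins
with $x$, and this word would have to be $u'$. Hence $xws$ is itself a left-hand
side, and $u$ spells an element of $X$. By symmetry, so does $u'$.
\end{proof}

\begin{lemma}[Entry points]\label{lem:entry}
Let $C$ be a non-empty connected set and let $g\in G$. The geodesics $[g,c]$ with
$c\in C$ all first meet $CX^{-1}$ at the same vertex, which we denote by
$\pi_C(g)$. If $a\in G$ and $aC=C$, then $\pi_C(ag)=a\pi_C(g)$.
\end{lemma}

\begin{proof}
These geodesics end in $C\subseteq CX^{-1}$. Follow them all from $g$. While the
current vertex $v$ is outside $CX^{-1}$, the set $C$ is disjoint from $vX$. It
then lies in a single branch at $v$ by Lemma~\ref{lem:sep}, so all the geodesics
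continue along the same edge. The last claim holds because $a$ acts as a graph
automorphism preserving $C$ and $CX^{-1}$.
\end{proof}

\section{Locating finite subgroups}\label{sec:finite}

We will look for finite subgroups in the first of the following sets, and for
conjugating elements in the second:
\[
Y=XX^{-1},\qquad Z=\bigcup_{g\in YY}[e,g]\,YY .
\]
Note that $Y=Y^{-1}$ and $|Y|\leq n^2$. Elements of $X$ have normal forms of
length at most $n$, so $|Z|\leq(4n+1)n^8$, and both sets can be listed in
polynomial time.

\begin{proposition}[Finite subgroups]\label{prop:finite}
Every finite subgroup $A$ of $G$ is conjugate into $Y$. In particular,
$|A|\leq n^2$.
\end{proposition}

\begin{proof}
The set $C=\bigcup_{a,b\in A}[a,b]$ is finite, connected and $A$-invariant. Call
$v\in G$ a \emph{median} if it minimises $f(v)=\sum_{c\in C}d(v,c)$. If $V$ is the
branch at $v$ given by a neighbour $v'$, then
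\[
f(v')\leq f(v)-|C\cap V|+|C\setminus V| .
\]
So when $v$ is a median, $V$ contains at most half of $C$.

We claim that $vX\cap wX\neq\emptyset$ for any two medians $v,w$. Suppose not, so
that in particular $v\neq w$. Let $V$ be the branch at $v$ containing $w$, and let
$W$ be the branch at $w$ containing $v$. Since $vX$ and $wX$ are connected and
disjoint, Lemma~\ref{lem:sep} gives $vX\subseteq W$ and $wX\subseteq V$. By the
same lemma, an edge leaving $V$ therefore has both ends in $W$, and an edge
leaving $W$ has both ends in $V$. Hence no edge leaves $V\cup W$, so $V\cup W=G$.
As each of $V$ and $W$ contains at most half of $C$, they split $C$ into two
disjoint halves. But $C$ is connected, so some edge within $C$ leaves $V$, and
its end in $V$ also lies in $W$. This contradiction proves the claim.

Now fix a median $v$. For each $a\in A$ the vertex $av$ is also a median, so $vX$
meets $avX$. This says that $v^{-1}av\in XX^{-1}$.
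\end{proof}

\begin{proposition}[Conjugating elements]\label{prop:conj}
Let $A$ be a non-trivial subgroup of $G$ and let $t\in G$. If both $A$ and
$B=t^{-1}At$ are contained in $Y$, then $t\in Z$.
\end{proposition}

\begin{proof}
Since $A\subseteq XX^{-1}$, each translate $aX$ with $a\in A$ meets $X$. So $C=AX$
is connected, and for the same reason so is $D=tBX=AtX$. Both sets are
$A$-invariant, and
\[
A\subseteq C,\qquad t\in D,\qquad
CX^{-1}=AY\subseteq YY,\qquad DX^{-1}=tBY\subseteq tYY .
\]
Fix $a\in A\setminus\{e\}$. By Lemma~\ref{lem:entry}, the geodesics $[e,t]$ and
$[a,t]$ both pass through $c=\pi_C(t)\in AY$, so they coincide from $c$ onwards.
Yet they first meet $DX^{-1}$ at different vertices, namely $\pi_D(e)$ and
$\pi_D(a)=a\pi_D(e)$. Hence $DX^{-1}$ meets $[e,c]$ or $[a,c]$. Being
$A$-invariant, it meets $[e,g]$ for some $g\in\{c,a^{-1}c\}\subseteq YY$. So $tYY$
meets $[e,g]$, and $t\in[e,g]\,YY\subseteq Z$.
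\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
Write $G=A_1\ast\dots\ast A_p\ast F_k$ with each $A_i$ finite and non-trivial. We
saw in Section~\ref{sec:prelim} how to compute $k$. To find the finite factors,
run the following procedure.
\begin{enumerate}
\item For each $g\in Y\setminus\{e\}$, compute
$M_g=\{h\in Y\mid\langle g,h\rangle\subseteq Y\}$. Let $\mathcal L$ be the set of
those $M_g$ that are subgroups.
\item While there are distinct $A,B\in\mathcal L$ and some $t\in Z$ with
$t^{-1}At\subseteq B$, delete $A$ from $\mathcal L$.
\item Output the multiplication tables of the members of $\mathcal L$.
\end{enumerate}
To test whether $\langle g,h\rangle\subseteq Y$, close $\{e\}$ under multiplication
by $g^{\pm1}$ and $h^{\pm1}$, and stop if an element outside $Y$ appears. Since $Y$
and $Z$ can be listed in polynomial time, the whole procedure runs in polynomial
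time.

Every member of $\mathcal L$ is a non-trivial subgroup contained in $Y$, because
$e\in M_g$ implies $g\in M_g$. By Proposition~\ref{prop:finite}, each $A_i$ has a
conjugate $M\subseteq Y$. Take $g\in M\setminus\{e\}$. Clearly $M\subseteq M_g$.
Conversely, every finite subgroup containing $g$ lies in $M$ by
Lemma~\ref{lem:plain}, so $M_g=M$. Thus after step~(1), $\mathcal L$ contains a
conjugate of each $A_i$. This remains true during step~(2): if the deleted group
$A$ is a maximal finite subgroup, then $t^{-1}At=B$, and $B$ is still present.

When step~(2) ends, Proposition~\ref{prop:conj} shows that no member of
$\mathcal L$ is conjugate into another. But each member is conjugate into some
$A_i$, hence into a member conjugate to $A_i$, and so it must be that member.
Therefore $\mathcal L$ consists of exactly one conjugate of each of the pairwise
non-conjugate subgroups $A_1,\dots,A_p$.
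\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Theorem~\ref{thm:factors} to write the two groups as
$A_1\ast\dots\ast A_p\ast F_k$ and $B_1\ast\dots\ast B_q\ast F_m$. Reject unless
$p=q$ and $k=m$. Guess a permutation $\sigma$ of $\{1,\dots,p\}$ and maps
$A_i\to B_{\sigma(i)}$, and accept if the multiplication tables show that all
these maps are isomorphisms. This takes polynomial time. By the criterion
following Lemma~\ref{lem:plain}, some guess is accepted if and only if the two
groups are isomorphic.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} and Proposition~\ref{prop:finite} answer the two questions
that close \cite{DEPQW}. The complexity can be lowered to $\Sigma_2^{\PP}$, indeed
to \NP, and finite subgroups have polynomially bounded order. The authors of that
paper anticipated that the second fact might help with the first.

Theorem~\ref{thm:factors} gives a polynomial-time Turing reduction from our
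problem to isomorphism of finite groups given by multiplication tables. There is
also a reduction in the other direction: take the elements of a finite group as
letters, with the rule $(e,\lambda)$ and a rule $(ab,c)$ for each entry
$a\cdot b=c$ of the table. The two problems are therefore polynomial-time
equivalent. A recent preprint of Qiao and Zhang \cite[Theorem~1.1]{QZ} decides
isomorphism of two groups of order $N$, given by their tables, in time polynomial
in $N$. Combined with that result, on which nothing above depends,
Theorem~\ref{thm:factors} yields a polynomial-time isomorphism test for plain
groups given by \icf s.

We do not know whether the bound $n^2$ in Proposition~\ref{prop:finite} can be
made linear. It cannot be made sublinear, since the rules $(ab,\lambda)$,
$(ba,\lambda)$, $(a^{m+1},b^m)$ and $(b^{m+1},a^m)$ form an \icf\ of size $4m+8$
for the cyclic group of order $2m+1$.

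\end{document}
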